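\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\p}{\mathbf{p}}
\newcommand{\PP}{\mathbf{P}}

\begin{document}
\title{A GUARANTEED DILEPTON SIGNAL FOR RADIATIVE NEUTRINO MASS MODELS AT THE LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The singlet charged scalar $S^\pm$ of radiative neutrino mass models is searched for in $pp\to\ell^+\ell'^-+\slashed{E}$ with a cut $M_{T2}>m$. The signal that survives this cut has so far been simulated point by point. We bound it analytically, at parton level, for all masses, Yukawa couplings and pair production mechanisms. For a pair without transverse recoil, we prove that the efficiency of the cut decreases with the boost of the scalars and that the $M_{T2}$ spectrum tends to a semicircle law. With $x=m/M_S$, the efficiency is therefore at least $\frac{2}{\pi}(\arccos x-x\sqrt{1-x^2})$. We also find the optimal upper bound, which is at most $\pi/2$ times this optimal lower bound. With recoil, we obtain lower bounds that need only one average over the recoil spectrum. For the contransverse form of $M_{T2}$, the efficiency is at least $1-4x/\pi-2x^2$ for arbitrary scalar momenta, and the constant $4/\pi$ is optimal. These results give a minimum signal for the whole class of models.
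\end{abstract}

\section{Introduction}

Oscillation experiments show that neutrinos have tiny masses, for which the Standard Model (SM) has no explanation. These masses are naturally small if they first arise at one, two or three loops~\cite{models}. Many such models contain a singlet charged scalar $S^\pm$ that decays into a charged lepton and a neutrino. Guella, Cherigui, Ahriche, Nasri and Soualah~\cite{guella} proposed to find it in dilepton events at the Large Hadron Collider (LHC). They identified a cut on $M_{T2}$~\cite{mt2} as the decisive step and estimated the significance for a benchmark choice of couplings.

Later studies also rely on simulated efficiencies~\cite{cao,alcaide,crivellin}. Alcaide and Mileo~\cite{alcaide} project a sensitivity up to 500~GeV with 3~ab$^{-1}$. Crivellin et al.~\cite{crivellin} obtain a coupling-independent limit of about 200~GeV from the ATLAS slepton search~\cite{atlas}, by extrapolating the efficiency from a single mass. On the analytic side, the endpoints of $M_{T2}$ and of the related contransverse mass are well understood~\cite{tovey,polesello,matchev}. The shapes of such spectra have been discussed, and observed to depend little on the production process~\cite{polesello,serna}. The closest exact result that we know is the spectrum of the one-dimensional projections of these variables~\cite{matchev}.

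Here we determine the exact range of the efficiency for the unprojected variable without recoil, and we prove lower bounds for any recoil. This replaces the benchmark prediction of the signal by one that holds for the entire class of models. We do not recompute the SM background, and we do not claim a new mass exclusion.

\section{Charged scalars in radiative neutrino mass models}

We consider any extension of the SM with a colourless $SU(2)_L$ singlet of unit charge and the interactions
\begin{equation}
\mathcal{L}\supset\{f_{\ell\ell'}\,\overline{L^c_\ell}\,i\sigma_2L_{\ell'}S^++\mathrm{H.c.}\}-M_S^2|S|^2-\lambda_{HS}|H|^2|S|^2 ,
\end{equation}
where $L_\ell$ are the lepton doublets, $H$ is the Higgs doublet and $f$ is antisymmetric. We assume that $S^\pm$ is narrow and decays promptly through $f$ alone. Lepton masses and photon radiation in the decay are neglected.

\subsection{Production of $S^+S^-$ pairs}

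Pairs are produced by Drell--Yan annihilation, by Higgs exchange, and possibly in decays of heavier states. We denote the total cross section by $\sigma_{SS}$ and allow \emph{any} distribution of the two scalar momenta, so initial state radiation is included. If $\PP_1,\PP_2$ are the transverse momenta of the scalars, their transverse velocities and the recoil of the pair are
\begin{equation}
\beta_i=\tanh\eta_i=\frac{|\PP_i|}{\sqrt{M_S^2+\PP_i^2}},\qquad U=|\PP_1+\PP_2| .
\end{equation}
We also write $\gamma_i=\cosh\eta_i$. In every $2\to2$ process, $U=0$ and $\beta_1=\beta_2$.

\subsection{Decay of the charged scalar $S^\pm$}

The width into the charged lepton $\ell$ is proportional to $\sum_{\ell'}|f_{\ell\ell'}|^2$. The branching ratios therefore obey the known inequality~\cite{crivellin}
\begin{equation}
B_e+B_\mu=\frac12+\frac{|f_{e\mu}|^2}{2\left(|f_{e\mu}|^2+|f_{e\tau}|^2+|f_{\mu\tau}|^2\right)}\ \ge\ \frac12 .
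\label{br}
\end{equation}

For given momenta, the two scalars decay independently and isotropically. Consider one of them. A boost along the beam removes its longitudinal momentum and changes no transverse momentum. With the first axis along $\PP$, the transverse momentum of the lepton is
\begin{equation}
\p=\tfrac12M_S\,\big(\gamma(\beta+n_1),\,n_2\big),
\end{equation}
where $n$ is uniform on the unit sphere. The pair $(n_1,n_2)$ has density $1/(2\pi\sqrt{1-n_1^2-n_2^2})$.

We now regard $(|\p|,\p)$ as a null vector in $2+1$ dimensions and boost it back by $\beta$. Writing the result as $\frac12M_S\,s\,(1,\cos\theta,\sin\theta)$, with $s\ge0$ and $|\theta|\le\pi$, we have
\begin{equation}
\p=\tfrac12M_S\,s\,\big(\gamma(\beta+\cos\theta),\,\sin\theta\big),\qquad
n_1=s\cos\theta-(1-s)\beta,\qquad n_2=s\sin\theta .
\label{stheta}
\end{equation}
Define
\begin{equation}
w=1+\beta\cos\theta,\qquad D=(1-s)(1-\beta^2)+2sw=1-\beta^2+s\,(1+\beta^2+2\beta\cos\theta).
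\end{equation}
The Jacobian $\partial(n_1,n_2)/\partial(s,\theta)$ equals $sw$, and $1-n_1^2-n_2^2=(1-s)D$ with $D>0$. Thus $s\le1$, and $(s,\theta)$ has the density
\begin{equation}
\rho_\beta(s,\theta)=\frac{s\,w}{2\pi\sqrt{(1-s)D}}\ \xrightarrow[\ \beta\to1\ ]{}\
\rho_1(s,\theta)=\frac1{2\pi}\sqrt{\frac{s}{1-s}}\,\cos\frac\theta2 .
\label{rho}
\end{equation}
Since $D\ge2sw$ and $w\le2$, we have $2\pi\rho_\beta\le\sqrt{s/(1-s)}$. Probabilities computed with $\rho_\beta$ are therefore continuous on $0\le\beta\le1$.

\section{The dilepton signature at the LHC}

\subsection{Signal versus background}

Let $\p_1,\p_2$ be the transverse momenta of the two leptons. The variable $M_{T2}$ is the larger of the two lepton--neutrino transverse masses, minimised over all splittings of the missing transverse momentum. For $U=0$ it equals~\cite{lester} the contransverse mass~\cite{tovey},
\begin{equation}
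M_{CT}^2=2\big(|\p_1||\p_2|+\p_1\cdot\p_2\big).
\label{mct}
\end{equation}
Ref.~\cite{guella} takes Eq.~(\ref{mct}) as the definition of $M_{T2}$. We treat both variables. A cut $M_{T2}>m$ with $m\ge M_W$ removes the on-shell $W^+W^-$ background. The corresponding signal efficiencies are
\begin{equation}
\epsilon_{CT}=\Pr(M_{CT}>m),\qquad\epsilon_{T2}=\Pr(M_{T2}>m).
\end{equation}

We put $x=m/M_S$ and introduce the functions
\begin{align}
F_1(x)&=\frac2\pi\Big(\arccos x-x\sqrt{1-x^2}\Big),\label{F1}\\
F_0(x)&=\frac2\pi\iint_{\substack{0<s,s'<1\\ ss'>x^2}}\arccos\Big(\frac{x}{\sqrt{ss'}}\Big)\frac{ss'\,ds\,ds'}{\sqrt{(1-s^2)(1-s'^2)}},\label{F0}
\end{align}
both set to zero for $x\ge1$. Brackets $\langle\cdot\rangle$ denote averages.

\begin{theorem}
Let $0<x<1$, and let the two scalar momenta have any distribution.

\emph{(a)} If $U=0$, then $\epsilon_{T2}=\epsilon_{CT}=\langle F_\beta(x)\rangle$, where $F_\beta(x)$ is a non-increasing function of $\beta$ with end values (\ref{F0}) and (\ref{F1}). Moreover,
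\begin{equation}
F_1(x)\ \le\ \epsilon_{T2}\ \le\ F_0(x)\ \le\ \frac\pi2\,F_1(x).
\label{main}
\end{equation}
The two bounds on $\epsilon_{T2}$ and the constant $\pi/2$ are optimal.

\emph{(b)} For any recoil,
\begin{equation}
\epsilon_{CT}\ge F_1\Big(x+\frac{\langle U\rangle}{2M_S}\Big),\qquad
\epsilon_{T2}\ge F_1\bigg(\frac{\big\langle U+\sqrt{m^2+U^2/4}\,\big\rangle}{M_S}\bigg).
\label{recoil}
\end{equation}

\emph{(c)} Independently of the recoil,
\begin{equation}
\epsilon_{CT}\ge1-\frac4\pi\,x-2x^2 ,
\label{universal}
\end{equation}
and the constant $4/\pi$ is optimal.
\end{theorem}

The theorem also holds after any selection that does not depend on the decays, such as a veto on initial state jets, because such a selection only changes the distribution of the scalar momenta.

Combining Eqs.~(\ref{br}) and (\ref{main}), the sum of the $e^+e^-$, $e^\pm\mu^\mp$ and $\mu^+\mu^-$ signals from direct decays satisfies, for $U=0$ and for all couplings $f$,
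\begin{equation}
\sigma_{\min}\equiv\frac{\sigma_{SS}}{2\pi}\Big(\arccos x-x\sqrt{1-x^2}\Big)\ \le\ \sigma(M_{T2}>m)\ \le\ \sigma_{SS}\,F_0(x).
\label{sigma}
\end{equation}
The lower bound is approached for $f_{e\mu}=0$ and large boosts. The upper bound is reached for $f_{e\tau}=f_{\mu\tau}=0$ at threshold. Leptons from $\tau$ decays can only add to the minimum signal. With recoil, $\sigma_{\min}$ is replaced by $\sigma_{SS}/4$ times the bound (\ref{recoil}) or (\ref{universal}).

Suppose that the remaining cuts and the detector keep at least a fraction $A$ of these events and leave a background cross section $\sigma_B$. The significance $\mathcal S=N_{ex}/\sqrt{N_{ex}+N_B}$ used in Ref.~\cite{guella} increases with the number $N_{ex}$ of signal events. At integrated luminosity $L$, pair production therefore gives
\begin{equation}
\mathcal S\ \ge\ \frac{A\,\sigma_{\min}\sqrt L}{\sqrt{A\,\sigma_{\min}+\sigma_B}} .
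\end{equation}
The next three subsections prove the theorem.

\subsection{Dependence on the boost}

Let $a=\sqrt s\,(\cos\frac\theta2,\sin\frac\theta2)$, and let $R_\chi$ denote the rotation by $\chi$. If $\PP$ has azimuth $\phi$, Eq.~(\ref{stheta}) says that $\p$, read as a complex number, equals $\frac12M_S(z_1+iz_2)^2$, where
\begin{equation}
z=g\,a,\qquad g=R_{\phi/2}\,\mathrm{diag}\big(e^{\eta/2},e^{-\eta/2}\big).
\end{equation}
This is the usual real spinor form of the $2+1$ dimensional Lorentz group. We apply it to $(\p_1,\PP_1)$, which gives $z=g_1a$, and to the reversed vectors $(-\p_2,-\PP_2)$, which gives $z'=g_2a'$. The angle between $z$ and $z'$ is half of that between $\p_1$ and $-\p_2$. With $z\wedge z'=z_1z_2'-z_2z_1'$, Eq.~(\ref{mct}) becomes
\begin{equation}
X\equiv\frac{M_{CT}}{M_S}=|z\wedge z'|=|a\wedge Ga'|,\qquad G=g_1^{-1}g_2,\qquad\det G=1 .
\label{X}
\end{equation}

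For $U=0$ we have $G=1$, and the efficiency at fixed $\beta$ is $F_\beta(x)=\Phi(\beta,\beta,0)$, where
\begin{equation}
\Phi(\beta,\beta',\omega)=\Pr\big(|a\wedge R_{\omega/2}\,a'|>x\big)=\Pr\Big(ss'\sin^2\frac{\theta-\theta'-\omega}{2}>x^2\Big).
\end{equation}
Here $(s,\theta)$ and $(s',\theta')$ are independent, with densities $\rho_\beta$ and $\rho_{\beta'}$.

\begin{lemma}
$\Phi(\beta,\beta',\omega)\ge\Phi(\beta,\beta',0)$, and $\Phi(\beta,\beta',0)$ is non-increasing in each of $\beta,\beta'\in[0,1]$.
\end{lemma}

\begin{proof}
Call a non-negative function on the circle \emph{peaked} if it is even and non-increasing on $[0,\pi]$. We use the classical fact that a convolution of peaked functions is peaked. Indeed, each is a positive superposition of indicator functions of centred arcs, and the overlap of two arcs cannot grow as their centres move apart.

At fixed $s$, the density $\rho_\beta$ increases with $w$, so it is peaked in $\theta$. The indicator function of $ss'\sin^2(\theta/2)\le x^2$ is also peaked. Hence $1-\Phi$ is an integral over $s,s'$ of convolutions of three peaked functions, and it is largest at $\omega=0$. This proves the first statement.

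For the same reason, the function
\begin{equation}
T(s,\theta)=\int ds'\,d\theta'\,\rho_{\beta'}(s',\theta')\,\mathbf 1\Big[ss'\sin^2\frac{\theta-\theta'}2>x^2\Big]
\end{equation}
is even in $\theta$ and non-decreasing on $0\le\theta\le\pi$. It is clearly non-decreasing in $s$, and $\Phi(\beta,\beta',0)=2\int_0^1ds\int_0^\pi d\theta\,T\rho_\beta$.

The main step is to show that increasing $\beta$ moves probability towards smaller $s$ and smaller $|\theta|$. This is expressed by the continuity equation
\begin{equation}
\partial_\beta\rho_\beta=\partial_sj_s+\partial_\theta j_\theta,\qquad
j_s=\frac{\beta s^2\sqrt{1-s}\,\sin^2\theta}{2\pi D^{3/2}},\qquad
j_\theta=\frac{s\,w\sin\theta}{2\pi\sqrt{1-s}\,D^{3/2}} .
\label{flow}
\end{equation}
To verify it, use
\[
\partial_\beta D=2s\cos\theta-2\beta(1-s),\qquad(1-s)\,\partial_sD=2w-D,\qquad\partial_\theta D=-2s\beta\sin\theta .
\]
With the common factor $C=2\pi\sqrt{1-s}\,D^{5/2}/s$, these give
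\begin{align*}
C\,\partial_\beta\rho_\beta&=D\,\big[w\cos\theta+(1-s)\beta\sin^2\theta\big],\\
C\,\partial_sj_s&=\beta\sin^2\theta\,\big[(2-s)D-3sw\big],\\
C\,\partial_\theta j_\theta&=D\,\big[w\cos\theta-\beta\sin^2\theta\big]+3sw\beta\sin^2\theta .
\end{align*}
The last two lines add up to the first.

For $\beta<1$ we have $D\ge1-\beta^2$. Each derivative in Eq.~(\ref{flow}) is then $O((1-s)^{-1/2})$, locally uniformly in $\beta$, so we may differentiate $\Phi$ under the integral. Both currents are non-negative for $0\le\theta\le\pi$. In addition, $j_s$ vanishes at $s=0,1$ and $j_\theta$ vanishes at $\theta=0,\pi$. Integration by parts gives
\begin{equation}
\partial_\beta\Phi(\beta,\beta',0)=-2\int_0^1ds\int_0^\pi d\theta\,\big(j_s\,\partial_sT+j_\theta\,\partial_\theta T\big)\le0 ,
\end{equation}
where the derivatives of the monotone function $T$ are understood as non-negative measures. The case $\beta=1$ follows by continuity, and the dependence on $\beta'$ by symmetry.
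\end{proof}

Thus $F_\beta(x)$ lies between its values at $\beta=1$ and $\beta=0$. Production concentrated near either end shows that neither bound can be improved. It remains to compute these two values.

\subsection{The two limiting spectra}

At $\beta=0$ and $\beta=1$ the density (\ref{rho}) factorises. Hence $X=rr'\sin\Delta$ has three independent factors, where $r=\sqrt s$, $r'=\sqrt{s'}$ and $\Delta\in[0,\pi/2]$ is the angle between the lines spanned by $a$ and $a'$. We use the Wallis integrals
\begin{equation}
J_p=\int_0^{\pi/2}\sin^pt\,dt=\frac{\sqrt\pi\,\Gamma(\frac{p+1}2)}{2\,\Gamma(\frac p2+1)},\qquad(p+2)\,J_{p+1}J_{p+2}=\frac\pi2 .
\end{equation}

At $\beta=1$ the half angle $\theta/2$ has density $\frac12\cos(\theta/2)$. The densities of $r$ and $\Delta$ are
\begin{equation}
\frac4\pi\frac{r^2}{\sqrt{1-r^2}}\qquad\text{and}\qquad
\kappa(\Delta)=\frac12\int_0^\pi|\cos\alpha\cos(\alpha-\Delta)|\,d\alpha=\frac12\Big[\Big(\frac\pi2-\Delta\Big)\cos\Delta+\sin\Delta\Big].
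\label{r1}
\end{equation}
Integrating the first term of $\kappa$ by parts, we find for all $p\ge0$
\begin{equation}
\big\langle(r\sin\Delta)^p\big\rangle=\frac4\pi J_{p+2}\cdot\frac{p+2}{2(p+1)}J_{p+1}=\frac1{p+1}.
\end{equation}
Therefore $r\sin\Delta$ is uniform on $[0,1]$, and $X$ has the semicircle density
\begin{equation}
\int_x^1\frac{dr'}{r'}\,\frac4\pi\frac{r'^2}{\sqrt{1-r'^2}}=\frac4\pi\sqrt{1-x^2},\qquad0\le x\le1 .
\end{equation}
Its integral from $x$ to $1$ is Eq.~(\ref{F1}).

At $\beta=0$, the variable $s$ has density $s/\sqrt{1-s^2}$ and $\Delta$ is uniform, which gives Eq.~(\ref{F0}). The ratio of the joint densities of $(r,r',\Delta)$ at $\beta=0$ and at $\beta=1$ is
\begin{equation}
\frac\pi2\,\frac{r}{\sqrt{1+r^2}}\,\frac{r'}{\sqrt{1+r'^2}}\,\frac1{\kappa(\Delta)}\ \le\ \frac\pi2 ,
\end{equation}
because $\kappa$ decreases to $\kappa(\pi/2)=\frac12$. Hence $F_0\le\frac\pi2F_1$. Equality of the ratio holds at $r=r'=1$, $\Delta=\pi/2$, and the region $X>x$ shrinks to this point as $x\to1$. So $F_0/F_1\to\pi/2$, which completes the proof of part (a).

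For numerical use, note that $\langle X^p\rangle=\frac2\pi J_pJ_{1+p/2}^2$ at $\beta=0$. This ratio of Gamma functions has simple poles at $p=-2k-1$ and $p=-4k-4$, with $k\ge0$. With $c_k=4^{-k}\binom{2k}{k}$, the residues of the inverse Mellin transform give, for $x<1$,
\begin{align}
F_0(x)&=1-\frac2\pi\sum_{k\ge0}\frac{c_kJ_{1/2-k}^2}{2k+1}\,x^{2k+1}+\sum_{k\ge0}\frac{c_k^2\,x^{4k+4}}{(k+1)(4k+3)\,c_{2k+1}}\nonumber\\
&=1-0.9139\,x-0.7295\,x^3+\tfrac23x^4-0.0685\,x^5-0.0217\,x^7+\tfrac2{35}x^8-\dots
\label{series}
\end{align}

\subsection{Pairs with recoil}

\paragraph{Proof of part (b).}
Let $e^{\pm\zeta/2}$, with $\zeta\ge0$, be the singular values of $G$. The definition of $g_i$ gives
\[
2\cosh\zeta=\mathrm{tr}\big[(g_1g_1^T)^{-1}g_2g_2^T\big]=2\gamma_1\gamma_2+2\,\PP_1\cdot\PP_2/M_S^2 ,
\]
so that
\begin{equation}
4\sinh^2\frac\zeta2=\frac{U^2}{M_S^2}-(\gamma_1-\gamma_2)^2\le\frac{U^2}{M_S^2}.
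\label{zeta}
\end{equation}
By the singular value decomposition, $G=\cosh\frac\zeta2\,R+\sinh\frac\zeta2\,K$, where $R$ is a rotation and $K$ a reflection. Since $|a|,|a'|\le1$, Eq.~(\ref{X}) implies $X\ge|a\wedge Ra'|-U/(2M_S)$. At fixed scalar momenta the lemma then gives
\begin{equation}
\Pr(M_{CT}>m)\ge F_1\Big(\frac{m+U/2}{M_S}\Big).
\label{fixed}
\end{equation}
The function $F_1$ is convex on $[0,\infty)$, because the semicircle density decreases. Jensen's inequality yields the first bound in Eq.~(\ref{recoil}).

Now suppose that an event has $M_{T2}\le m$. Some splitting of the missing momentum then has both transverse masses at most $m$. We can choose longitudinal momenta for the two trial neutrinos so that both lepton--neutrino invariant masses equal $m$. The event is thus a possible decay of two particles of mass $m$ with the same recoil $U$. Equations (\ref{X}) and (\ref{zeta}), with $m$ in place of $M_S$, give
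\begin{equation}
M_{CT}\le m\,e^{\zeta/2}\le\frac U2+\sqrt{m^2+\frac{U^2}4}\equiv m_U ,
\end{equation}
which is the known endpoint of $M_{CT}$ with recoil~\cite{polesello,matchev}. Hence $M_{CT}>m_U$ implies $M_{T2}>m$. Applying Eq.~(\ref{fixed}) with threshold $m_U$, and then Jensen's inequality, proves the second bound. \qed

\paragraph{Proof of part (c).}
We fix the scalar momenta and bound $\Pr(X\le x)$ from above. The first two steps reduce the problem to $\beta_1=\beta_2=1$ with a general $G$ of unit determinant.

\emph{Step 1: the radii.} Put $\xi=(1-\beta^2)/w$. At fixed $\theta$, the density of $s$ is proportional to
\[
\sqrt{\frac{s}{1-s}}\ \sqrt{\frac{s}{\xi(1-s)+2s}} .
\]
The first factor is proportional to the density at $\beta=1$, and the second increases with $s$. For every $\theta$, the variable $s$ is therefore stochastically larger than at $\beta=1$. Since $X\propto\sqrt{ss'}$ at fixed angles, $\Pr(X\le x)$ can only grow if $r$ and $r'$ are replaced by variables with the density in Eq.~(\ref{r1}), independent of each other and of the angles.

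\emph{Step 2: the angles.} The half angle $\alpha=\theta/2$, taken modulo $\pi$, has density
\begin{equation}
h(\alpha)=\frac{\sqrt w}{\pi}\,I(\xi),\qquad I(\xi)=\int_0^1\frac{s\,ds}{\sqrt{(1-s)\,[\xi(1-s)+2s]}} .
\end{equation}
From $w=1+\beta\cos2\alpha$ we have $(dw/d\alpha)^2=4w(2-w-\xi)$ and $d^2w/d\alpha^2=4(1-w)$. In particular $2-w-\xi\ge0$. The chain rule gives
\begin{equation}
\frac{d^2h}{d\alpha^2}+h=\frac{\xi}{\pi\sqrt w}\Big[(I+4I')-4\xi I'+4\xi(2-w-\xi)\,I''\Big].
\label{convex}
\end{equation}
Clearly $I'\le0\le I''$. Averaging over $s$ at fixed $\theta$ and using Step 1, we also have
\[
-\frac{4I'}{I}=\Big\langle\frac{2(1-s)}{\xi(1-s)+2s}\Big\rangle\le\Big\langle\frac{1-s}{s}\Big\rangle\le\frac2\pi\int_0^1\sqrt{\frac{1-s}{s}}\,ds=1 .
\]
All three terms in Eq.~(\ref{convex}) are thus non-negative, so $\nu=d^2h/d\alpha^2+h$ is a probability density on $[0,\pi)$. Since $(d^2/d\alpha^2+1)|\cos\alpha|=2\delta(\alpha-\pi/2)$ modulo $\pi$,
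\begin{equation}
h(\alpha)=\int_0^\pi\tfrac12|\cos(\alpha-\chi)|\;\nu(\chi+\pi/2)\,d\chi .
\end{equation}
The angular law at any $\beta$ is therefore a mixture of rotated copies of the law at $\beta=1$. The rotations can be absorbed into $G$. It suffices to treat $a$ and $a'$ distributed according to $\rho_1$, for an arbitrary real $G$ with $\det G=1$.

\emph{Step 3: the estimate.} Give $a$ a random overall sign, which does not change $X$. Its density on the unit disc is then $|a_1|/(\pi\sqrt{1-|a|^2})$. Equivalently, $a$ consists of the first two coordinates of a point on the unit sphere with density $|a_1|/(2\pi)$.

Fix $v=|v|(\cos\psi,\sin\psi)$ and put $t=(a\wedge v)/|v|$. On the sphere we use $t$ and an azimuth $\varphi$ as coordinates. The area element is $dt\,d\varphi$, and $a_1=t\sin\psi+\sqrt{1-t^2}\cos\psi\cos\varphi$. Integrating the inequality $|a_1|\le|t\sin\psi|+|\cos\psi\cos\varphi|$ over $|t|\le y/|v|$, we obtain
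\begin{equation}
\Pr\big(|a\wedge v|\le y\big)\le\frac4\pi\,\frac{|\cos\psi|}{|v|}\,y+\frac{|\sin\psi|}{|v|^2}\,y^2 .
\label{strip}
\end{equation}
We take $v=G(\cos\alpha',\sin\alpha')^T$, where $\alpha'$ has density $\frac12|\cos\alpha'|$ on $[0,\pi)$. Because $\det G=1$, we have $d\psi=d\alpha'/|v|^2$, and $\psi$ covers an interval of length $\pi$. The Cauchy--Schwarz inequality gives
\[
\Big\langle\frac{|\cos\psi|}{|v|}\Big\rangle\le\frac12\Big(\int_0^\pi\cos^2\alpha'\,d\alpha'\Big)^{1/2}\Big(\int_0^\pi\cos^2\psi\,d\psi\Big)^{1/2}=\frac\pi4 ,
\]
while $\langle|\sin\psi|/|v|^2\rangle\le\frac12\int_0^\pi|\sin\psi|\,d\psi=1$. The average of Eq.~(\ref{strip}) is thus at most $y+y^2$.

Finally we set $y=x/r'$. Equation (\ref{r1}) gives $\langle1/r'\rangle=4/\pi$ and $\langle1/r'^2\rangle=2$, which proves Eq.~(\ref{universal}). The constant $4/\pi$ cannot be lowered, because $F_1(x)=1-4x/\pi+O(x^3)$ is approached at $U=0$ and large boost. \qed

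We have not determined whether $\epsilon_{CT}\ge F_1(x)$ itself holds for every recoil.

\subsection{Numerical results}

Table~\ref{tab} evaluates Eqs.~(\ref{F1}), (\ref{sigma}) and (\ref{series}) for the cut $m=M_W$ of Ref.~\cite{guella} and for the ATLAS cut $m=160$~GeV~\cite{atlas}. No event generation is involved. The scalar has the gauge charges of a right-handed slepton, so for $\sigma_{SS}$ we use the central NLO+NLL Drell--Yan values at 13~TeV from Table~2 of Ref.~\cite{fiaschi}. The efficiencies are those for $U=0$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|cc|cc|}\hline
 & & \multicolumn{2}{c|}{$m=80.4$ GeV} & \multicolumn{2}{c|}{$m=160$ GeV}\\
$M_S$ (GeV) & $\sigma_{SS}$ (fb) & $\epsilon_{T2}$ & $\sigma_{\min}$ (fb) & $\epsilon_{T2}$ & $\sigma_{\min}$ (fb)\\\hline\hline
200 & 8.33 & 0.50--0.61 & 1.04 & 0.10--0.16 & 0.21\\
300 & 1.73 & 0.66--0.75 & 0.28 & 0.35--0.46 & 0.15\\
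400 & 0.51 & 0.74--0.82 & 0.095 & 0.50--0.61 & 0.064\\
500 & 0.19 & 0.79--0.86 & 0.037 & 0.59--0.70 & 0.028\\
914.2 & -- & 0.88--0.92 & -- & 0.77--0.84 & --\\\hline
\end{tabular}
\caption{The range $[F_1,F_0]$ of the efficiency, rounded outwards, and the minimum dilepton cross section over all Yukawa couplings. Lepton acceptance and detector effects are not included.}
\label{tab}
\end{table}

At the benchmark mass 914.2~GeV of Ref.~\cite{guella}, the cut used there keeps between 88\% and 92\% of the signal without recoil. By part (c), it keeps more than 87\% for any production mechanism and any recoil.

We can compare this with what follows from the projected spectrum of Ref.~\cite{matchev}. Take the projection axis orthogonal to both scalars. Half of the events then have a vanishing projection, and the rest have density $-4x\ln x$. Since the projection never exceeds $M_{CT}$, this gives $\epsilon_{CT}\ge\frac12(1-x^2+2x^2\ln x)$. At $x=0.2$ that bound is $0.42$, whereas the optimal bound is $F_1=0.75$.

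The lepton momenta only rescale if the neutrino is replaced by an invisible particle of mass $m_\chi$. Part (a) therefore also applies to sleptons, with $x=mM_S/(M_S^2-m_\chi^2)$. For $M_S=400$~GeV, $m_\chi=20$~GeV and $m=90$~GeV, it gives an efficiency between 0.71 and 0.79. In the CMS cut flow for this point~\cite{cms}, the cut takes 34.3 events to 26.8 after the jet veto, a fraction 0.78. This is only a consistency check, since the CMS numbers include lepton cuts and detector effects.

The bounds also control the extrapolation of an efficiency from one mass to another. The limit of Ref.~\cite{crivellin} uses the efficiency at 425~GeV and varies it by $\pm40\%$ down to 200~GeV. By Eq.~(\ref{main}), the $M_{T2}$ cut alone gives
\begin{equation}
\frac{\epsilon_{T2}(200~\mathrm{GeV})}{\epsilon_{T2}(425~\mathrm{GeV})}\in
\begin{cases}[0.50,\,0.70] & \text{for } m=100~\mathrm{GeV},\\ [0.16,\,0.29] & \text{for } m=160~\mathrm{GeV}.\end{cases}
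\end{equation}
For the tighter cut, the loss is well outside that allowance. ATLAS fits several $M_{T2}$ bins, so a revised limit would require the full likelihood.

Finally, we do not reproduce the 14~TeV significances quoted in Ref.~\cite{guella}. Its excess cross sections of 0.8--8.4~fb are far too large to come from Drell--Yan pairs of mass 914.2~GeV, as $\sigma_{SS}$ is only 0.076~fb at 600~GeV and 13~TeV~\cite{fiaschi}. That calculation also contains non-resonant diagrams, which we have not treated. However, its dimuon selection requires $p_T<40$~GeV for both leptons, and Eq.~(\ref{mct}) then gives $M_{CT}\le2\sqrt{|\p_1||\p_2|}<80$~GeV. As written, this selection is incompatible with the cut $M_{T2}>M_W$ for any process.

\end{document}
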